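\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage{hyperref}
\usepackage{lmodern}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{thm}{section}
\numberwithin{equation}{section}

\newcommand{\set}[1]{\{#1\}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\abs}[1]{|#1|}
\newcommand{\Ext}{\mathrm{ext}}
\newcommand{\Int}{\mathrm{int}}
\newcommand{\zz}{{\overline{z}}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\tPsi}{\tilde{\Psi}}
\newcommand{\tPhi}{\tilde{\Phi}}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\Gram}{Gram}
\newcommand{\sI}{{\mathcal I}}
\newcommand{\sJ}{{\mathcal J}}
\newcommand{\sV}{{\mathcal V}}
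\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}

\title{Analyticity of graphical functions by a change of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Graphical functions are massless three-point Feynman integrals, viewed as functions on $\CC\setminus\set{0,1}$. Golz, Panzer and Schnetz deduced their real analyticity from a parametric representation. We prove it, for arbitrary real edge weights, by one substitution in the defining integral. We also give short proofs of the parametric representation and of the holomorphic extension in the squared distances.
\end{abstract}
\maketitle

\section{Introduction}
The method of graphical functions \cite{Schnetz:GF} evaluates Feynman integrals by means of function theory on the punctured complex plane. It relies on the fact that these functions are real analytic. This is not evident from their definition, because the singularities of the integrand move with the external points, and repeated differentiation under the integral sign produces divergent integrals.

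Real analyticity was proved by M.~Golz, E.~Panzer and O.~Schnetz \cite{GPS}. They first derive a parametric representation, using the all minors matrix tree theorem and two bijections between sets of forests. To treat negative edge weights, they then expand the parametric integrand into integrands of graphical functions in a higher dimension. Each of these is shown to converge by degree estimates and power counting. Later work refers to \cite{GPS} for analyticity \cite[Section~2.2]{BorinskySchnetz} and for the parametric formula \cite[Section~3]{Schnetz:SelfDual}, and we know of no other proof in this generality.

Here we show that analyticity needs none of these steps. Instead of moving only the external points, we move the space around them as well. This multiplies the integrand by a bounded factor which is holomorphic in the displacement, and the theorem follows. The substitution is due to W.~Hunziker \cite{Hunziker}, who used it for Coulomb singularities in molecular Hamiltonians. T.~Jecko \cite{Jecko} applied it to the analyticity of electronic densities.

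We also reprove the two results from which analyticity is deduced in \cite{GPS}, since they are of independent use. No result of \cite{GPS} is assumed.

\subsection{Position space integrals}
Let $G$ be a finite graph without self-loops. Its vertex set $\sV$ is divided into a non-empty set $\sV^\Ext$ of \emph{external} vertices and a set $\sV^\Int$ of \emph{internal} vertices. The sizes of these sets are $V$, $V^\Ext$, $V^\Int$, and the number of edges is $E$. The dimension is an integer $d=2\lambda+2>2$. Each edge has a weight $\nu_e\in\RR$, and we abbreviate\footnote{Only the numbers $a_e$ enter the proofs. If they are taken as the weights, then $d=2$ is allowed too.}
\begin{equation*}
	a_e=\lambda\nu_e .
\end{equation*}
Give each vertex $v$ a position $x_v\in\RR^d$ and put $Q_e=\norm{x_u-x_v}^2$ for an edge $e=uv$. Let $X$ be the set of configurations $x=(x_i)_{i\in\sV^\Ext}$ of pairwise distinct points. For $x\in X$ the Feynman integral of $G$ is
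\begin{equation}\label{eq:def}
	f_G^{(\lambda)}(x)=\int\prod_e Q_e^{-a_e}\,\dd\mu,
	\qquad
	\dd\mu=\prod_{v\in\sV^\Int}\frac{\dd^dx_v}{\pi^{d/2}}.
\end{equation}
We call $G$ \emph{convergent} if \eqref{eq:def} is finite for all $x\in X$.

For $S\subseteq\sV$, let $a(S)$ be the sum of $a_e$ over the edges with both ends in $S$, and let $\overline{a}(S)$ be the sum over the edges with at least one end in $S$. In terms of vertex sets, the ultraviolet and infrared conditions of \cite{GPS} read
\begin{align}
	a(S)&<\tfrac d2(\abs{S}-1) &&\text{if $\abs{S}\geq2$ and $\abs{S\cap\sV^\Ext}\leq1$,}\label{eq:uv}\\
	\overline{a}(S)&>\tfrac d2\abs{S} &&\text{if $\emptyset\neq S\subseteq\sV^\Int$.}\label{eq:ir}
\end{align}
\begin{prop}\label{prop:conv}
A graph which satisfies \eqref{eq:uv} and \eqref{eq:ir} is convergent.
\end{prop}
This is classical power counting (see \cite{LowensteinZimmermann} and \cite[Lemma~3.4]{Schnetz:GF}), and it is quoted without proof in \cite{GPS}. We need it only to know that \eqref{eq:def} exists. A proof is included in Section~\ref{sec:conv} to keep the article self-contained.

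\subsection{Real analyticity}
If $G$ has three external vertices $0$, $1$, $z$, then its \emph{graphical function} $f_G^{(\lambda)}(z)$ is the value of \eqref{eq:def} at
\begin{equation}\label{eq:ext}
	x_0=0,\qquad x_1=(1,0,\ldots,0),\qquad x_z=(\RE z,\IM z,0,\ldots,0).
\end{equation}
Our main subject is the following result, \cite[Theorem~1.3]{GPS}.
\begin{thm}\label{thm:main}
Suppose that $G$ satisfies \eqref{eq:uv} and \eqref{eq:ir}. Then $f_G^{(\lambda)}(x)$ is real analytic on $X$. For three external vertices, the function $f_G^{(\lambda)}\colon\CC\setminus\set{0,1}\longrightarrow\RR_+$ is
\begin{enumerate}
	\item[(G1)] symmetric, $f_G^{(\lambda)}(z)=f_G^{(\lambda)}(\zz)$,
	\item[(G2)] single-valued, and
	\item[(G3)] real analytic.
\end{enumerate}
\end{thm}
The proof is in Section~\ref{sec:main}. It does not use the remainder of this introduction, and the signs of the weights play no role in it.

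\subsection{The parametric representation}
Attach a variable $\alpha_e$ to each edge, and write $\alpha^F=\prod_{e\in F}\alpha_e$ for a set $F$ of edges. Order the external vertices and let $s=s(x)$ be the vector of squared distances $s_{ij}=\norm{x_i-x_j}^2$, $i<j$.
\begin{defn}
A \emph{rooted forest} is a spanning forest of $G$ with exactly one external vertex, the root, in each tree. An \emph{$ij$-forest} is a spanning forest in which one tree has exactly the external vertices $i\neq j$, and every other tree has exactly one external vertex. We set
\begin{equation*}
	\tPsi(\alpha)=\sum_{\text{rooted forests }F}\alpha^F,
	\qquad
	\tPhi(\alpha,s)=\sum_{i<j}s_{ij}\sum_{ij\text{-forests }F}\alpha^F.
\end{equation*}
\end{defn}
These polynomials are homogeneous in $\alpha$, of degrees $V^\Int$ and $V^\Int+1$.
\begin{ex}
Join a single internal vertex to $0$, $1$, $z$ by edges $1$, $2$, $3$. Each edge is a rooted forest and each pair of edges is an $ij$-forest. Hence $\tPsi=\alpha_1+\alpha_2+\alpha_3$ and $\tPhi=\alpha_1\alpha_2+\abs{z}^2\alpha_1\alpha_3+\abs{z-1}^2\alpha_2\alpha_3$.
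\end{ex}
The next formula is \cite[Theorem~1.6]{GPS}. It extends work of Lam and Lebrun \cite{LamLebrun} and of Nakanishi \cite{Nakanishi}. The symbol $\int_\Delta\Omega$ stands for the projective integral over the positive simplex: after all differentiations, put $\alpha_1=1$ and integrate the other variables over $(0,\infty)$.
\begin{thm}\label{thm:param}
Let $G$ be convergent with $E\geq1$, and put $M=\sum_ea_e-\frac d2V^\Int$. Choose integers $n_e\geq0$ with $a_e+n_e>0$. Then
\begin{equation}\label{eq:param}
	f_G^{(\lambda)}(x)=\int_\Delta\Omega\,
	\bigg[\prod_e\frac{\alpha_e^{a_e+n_e-1}(-\partial_{\alpha_e})^{n_e}}{\Gamma(a_e+n_e)}\bigg]
	\frac{\Gamma(M)}{\tPhi^{M}\tPsi^{d/2-M}}
\end{equation}
for all $x\in X$. The integrand is positive and the integral converges.
\end{thm}
Edges between external vertices can make $M$ a pole of $\Gamma$. The proof shows that the integrand, as a function of $M$ alone, then has a removable singularity, and \eqref{eq:param} holds with the limiting value.

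We start from Schwinger parameters as in \cite{GPS}. The simplification is that $\tPsi$ and $\tPhi$ appear as Gram determinants, whose Cauchy--Binet expansions reduce to triangular matrices. No matrix has to be inverted. For the Symanzik polynomials of momentum space this point of view is well known, see for example O.~Amini \cite{Amini}.

\subsection{Complex distances}
The parametric formula gives an explicit domain of analytic continuation \cite[Theorem~3.1]{GPS}.
\begin{thm}\label{thm:complex}
Let $G$ be convergent. Then there is a holomorphic function on
\begin{equation*}
	H=\set{s\in\CC^{V^\Ext(V^\Ext-1)/2}\colon \RE s_{ij}>0\text{ for all }i<j}
\end{equation*}
whose value at $s(x)$ is $f_G^{(\lambda)}(x)$ for every $x\in X$.
\end{thm}
For positive weights this follows from a direct majorization, as in \cite{GPS}. Negative weights produce a numerator which is a polynomial in $s$. We remove it by Lagrange interpolation, which takes the place of the dimension shift, the degree estimates and the second round of power counting.

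The formula for planar duals \cite[Theorem~1.9]{GPS} is an application of Theorem~\ref{thm:param}. We have nothing to add to its derivation and do not repeat it.

\section{proof of Theorem~\ref{thm:main}}\label{sec:main}
We use a standard consequence of Cauchy's formula and Fubini's theorem (see \cite{Mattner}).
\begin{lem}\label{lem:hol}
Let $g(t)$ be integrable and let $U\subseteq\CC^m$ be open. Suppose that $h(t,w)$ is measurable in $t$, holomorphic in $w\in U$, and bounded uniformly in $t$ for $w$ in any compact subset of $U$. Then $\int g(t)h(t,w)\,\dd t$ is holomorphic on $U$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $x\in X$. Choose smooth, compactly supported functions $\varphi_i\colon\RR^d\to\RR$ with $\varphi_i(x_j)=\delta_{ij}$ for $i,j\in\sV^\Ext$. For $w=(w_i)_{i\in\sV^\Ext}$ with $w_i\in\CC^d$, define
\begin{equation*}
	T_w(y)=y+\sum_i\varphi_i(y)\,w_i,\qquad y\in\RR^d.
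\end{equation*}
The $\varphi_i$ are Lipschitz. So for all $w$ in a small complex ball $U$ around $0$ and all $y,y'\in\RR^d$,
\begin{equation}\label{eq:lip}
	\norm{T_w(y)-T_w(y')-(y-y')}\leq\tfrac13\norm{y-y'}.
\end{equation}

For real $w\in U$, the map $T_w$ is the identity plus a smooth contraction. It is therefore a diffeomorphism of $\RR^d$ with positive Jacobian, and it sends $x_i$ to $x_i+w_i$. In the integral for $f_G^{(\lambda)}(x+w)$ we substitute $T_w(x_v)$ for each internal $x_v$. This gives
\begin{equation}\label{eq:moved}
	f_G^{(\lambda)}(x+w)=\int\prod_eQ_e^{-a_e}\,
	\bigg[\prod_eR_e^{-a_e}\prod_{v\in\sV^\Int}\det DT_w(x_v)\bigg]\dd\mu,
\end{equation}
where, for $e=uv$ and away from the null set $x_u=x_v$,
\begin{equation*}
	R_e=\frac{\sum_{\ell=1}^d\big(T_w(x_u)-T_w(x_v)\big)_\ell^2}{\norm{x_u-x_v}^2}.
\end{equation*}

Now let $w\in U$ be complex. Each $R_e$ is a polynomial in $w$, and \eqref{eq:lip} implies
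\begin{equation*}
	\abs{R_e-1}\leq\tfrac23+\tfrac19=\tfrac79.
\end{equation*}
Hence the principal branch of $R_e^{-a_e}$ is holomorphic in $w$ and bounded, uniformly in the integration variables. The same holds for the determinants, which are polynomials in $w$ with bounded coefficients. The factor $\prod_eQ_e^{-a_e}$ does not depend on $w$ and is integrable by Proposition~\ref{prop:conv}. By Lemma~\ref{lem:hol}, the right hand side of \eqref{eq:moved} is holomorphic on $U$. Thus $f_G^{(\lambda)}$ is real analytic near $x$.

Restriction to the configurations \eqref{eq:ext} gives (G3). Property (G2) holds because \eqref{eq:def} assigns one positive number to each $z$. Reversing the second coordinate of every $x_v$ preserves the $Q_e$ and $\dd\mu$ and exchanges $z$ with $\zz$, which gives (G1).
\end{proof}

\section{proof of Theorem~\ref{thm:param}}
Every component of a convergent graph contains an external vertex, since otherwise the integrand of \eqref{eq:def} would be invariant under translations of that component.
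\begin{lem}\label{lem:gauss}
If every component of $G$ contains an external vertex and all $\alpha_e>0$, then
\begin{equation*}
	\sI(\alpha):=\int\exp\Big(-\sum_e\alpha_eQ_e\Big)\dd\mu=\tPsi^{-d/2}\exp(-\tPhi/\tPsi).
\end{equation*}
\end{lem}
\begin{proof}
Both sides are products over the $d$ coordinates, so we may take $d=1$. Orient the edges and write $(x_u-x_v)_{e=uv}=By+b$. Here $y$ lists the internal positions, $B$ is the $E\times V^\Int$ incidence matrix, and $b$ comes from the external positions. In the norm $\abs{\xi}_\alpha^2=\sum_e\alpha_e\xi_e^2$ the integrand is $\exp(-\abs{By+b}_\alpha^2)$. A shift of $y$ replaces $b$ by its component orthogonal to the columns of $B$. If these columns are independent, we get
\begin{equation*}
	\sI=\Gram(B)^{-1/2}\exp\Big(-\frac{\Gram(B,b)}{\Gram(B)}\Big),
\end{equation*}
where $\Gram(A)=\det(A^t\operatorname{diag}(\alpha)A)$. By the Cauchy--Binet formula,
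\begin{equation*}
	\Gram(A)=\sum_F\alpha^F(\det A_F)^2,
\end{equation*}
summed over the sets $F$ of rows which give a square submatrix $A_F$.

Regard $F$ as a spanning subgraph. If one of its components has no external vertex, then the columns of $B_F$ belonging to this component add up to zero, and $F$ does not contribute. Otherwise $F$ contains a rooted forest $F_0$. Match each internal vertex with its edge towards the root in $F_0$, and order the vertices by their distance from the root. Then $B_{F_0}$ is triangular with diagonal entries $\pm1$. Therefore $\Gram(B)=\tPsi$, which is positive because $G$ contains a rooted forest.

For the matrix $(B,b)$ the set $F$ has one further edge $e$. Let $i$ and $j$ be the roots of its two ends in $F_0$, and let $y$ place every internal vertex at the position of its root. Then $By+b$ vanishes on $F_0$ and equals $\pm(x_i-x_j)$ on $e$. Replacing the column $b$ by $By+b$ shows that $\det(B,b)_F=\pm(x_i-x_j)$. This is zero for $i=j$, and the sets $F$ with $i\neq j$ are precisely the $ij$-forests. Hence $\Gram(B,b)=\tPhi$.
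\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:param}]
We use multi-index notation and put $N=\sum_en_e$ and $\gamma=\prod_e\Gamma(a_e+n_e)$. Insert Euler's integral
\begin{equation*}
	\Gamma(a_e+n_e)\,Q_e^{-a_e}=\int_0^\infty\alpha_e^{a_e+n_e-1}Q_e^{n_e}\ee^{-\alpha_eQ_e}\,\dd\alpha_e
\end{equation*}
into \eqref{eq:def}. By Tonelli's theorem and differentiation under the Gaussian integral,
\begin{equation}\label{eq:affine}
	\gamma f_G^{(\lambda)}(x)=\int_{\RR_+^E}\alpha^{a+n-1}\sJ(\alpha)\,\dd\alpha,
	\qquad
	\sJ=\int\prod_eQ_e^{n_e}\ee^{-\alpha_eQ_e}\,\dd\mu=(-\partial)^n\sI.
\end{equation}
Let $c=\tPhi/\tPsi\geq0$. For a smooth function $h$ of one variable, the chain rule gives
\begin{equation}\label{eq:chain}
	(-\partial)^n\big[\tPsi^{-d/2}h(c)\big]=\sum_{m=0}^Np_m(\alpha,s)\,(-1)^mh^{(m)}(c).
\end{equation}
The coefficients $p_m$ do not depend on $h$ and are smooth in $\alpha$. Since $c$ is linear in $s$, they are polynomials in $s$ of degree at most $m$.

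Lemma~\ref{lem:gauss} and homogeneity give $\sI(t\alpha)=t^{-dV^\Int/2}\tPsi^{-d/2}\ee^{-tc}$. Write the integration variable in \eqref{eq:affine} as $t\alpha$ with $\alpha_1=1$, and apply \eqref{eq:chain} to $h(c)=\ee^{-tc}$. We obtain
\begin{equation*}
	\gamma f_G^{(\lambda)}(x)=\int_\Delta\Omega\,\alpha^{a+n-1}\int_0^\infty\sum_{m=0}^Np_m\,t^{M+m-1}\ee^{-tc}\,\dd t .
\end{equation*}
The inner integrand is positive because $\sJ$ is, and its integral is finite for almost all $\alpha$. This forces $c>0$, as no non-zero finite combination of powers of $t$ is integrable on $(0,\infty)$. Integrability at $t=0$ forces $p_m=0$ whenever $M+m\leq0$. Both conclusions extend to all $\alpha$, because $\tPhi$ has non-negative coefficients and $p_m$ is continuous. So the inner integral equals
\begin{equation}\label{eq:inner}
	\sum_{m>-M}p_m(\alpha,s)\,\Gamma(M+m)\,c^{-M-m}.
\end{equation}
This is \eqref{eq:chain} for $h(c)=\Gamma(M)c^{-M}$, or its limit if $M$ is a pole of $\Gamma$. Formula \eqref{eq:param} follows.
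\end{proof}

\section{proof of Theorem~\ref{thm:complex}}
A convergent graph without edges has $f_G^{(\lambda)}=1$, so we assume $E\geq1$. By \eqref{eq:inner}, the integrand of \eqref{eq:param} has the form
\begin{equation}\label{eq:shape}
	K(\alpha,s)=P(\alpha,s)\,\tPhi(\alpha,s)^{-M-N},
\end{equation}
where $P$ is a polynomial in $s$ of degree at most $N$.

The polynomials of degree at most $N$, restricted to the set $s(X)$, form a finite-dimensional space of functions. Its dual is spanned by evaluations at points. Choose points $s^1,\ldots,s^k\in s(X)$ whose evaluations form a basis, and polynomials $q_1,\ldots,q_k$ which represent the dual basis. These choices are independent of $\alpha$, and
\begin{equation}\label{eq:lagrange}
	P(\alpha,s)=\sum_{\ell=1}^kq_\ell(s)P(\alpha,s^\ell)\qquad\text{for all $s\in s(X)$.}
\end{equation}
With $s=s(x)$, Theorem~\ref{thm:param} therefore becomes
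\begin{equation}\label{eq:extension}
	f_G^{(\lambda)}(x)=\sum_{\ell=1}^kq_\ell(s)\int_\Delta\Omega\,K(\alpha,s^\ell)
	\bigg(\frac{\tPhi(\alpha,s)}{\tPhi(\alpha,s^\ell)}\bigg)^{-M-N}.
\end{equation}
By the same theorem, each $K(\alpha,s^\ell)$ is integrable. The quotient in \eqref{eq:extension} is a convex combination of the numbers $s_{ij}/s^\ell_{ij}$. For $s$ in a compact subset of $H$ it thus stays in a compact subset of the open right half-plane, uniformly in $\alpha$. By Lemma~\ref{lem:hol}, the right hand side of \eqref{eq:extension} is holomorphic on $H$.\qed

\begin{remark}
If $V^\Ext\leq d+1$, as is the case for graphical functions, then $s(X)$ has interior points. Then \eqref{eq:lagrange} holds for all complex $s$, so \eqref{eq:param} itself converges absolutely on $H$ and equals \eqref{eq:extension}. This is also true for any $V^\Ext$ if $N=0$. In the remaining cases the $s_{ij}$ satisfy polynomial relations and the extension in Theorem~\ref{thm:complex} is not unique. There we do not claim that \eqref{eq:extension} agrees off $s(X)$ with \eqref{eq:param}, which is the extension chosen in \cite{GPS}.
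\end{remark}

\begin{remark}
For non-integer $d$ the integral \eqref{eq:def} has no meaning, and one defines $f_G^{(\lambda)}(z)$ by \eqref{eq:param}, provided that this converges absolutely for all $z\neq0,1$. The argument above uses only the form \eqref{eq:shape} and absolute convergence at the points $s^\ell$. Taking for $X$ the triples of distinct points in the plane, we obtain Theorem~\ref{thm:complex}, and hence (G1)--(G3), for these graphical functions as well.
\end{remark}

\section{proof of Proposition~\ref{prop:conv}}\label{sec:conv}
We use the familiar decomposition into dyadic Hepp sectors; compare \cite{Hairer}. Fix $x\in X$ and discard the null set on which two vertices have the same position. Constants may depend on $x$, $d$ and the weighted graph.

For $r\in\ZZ$, link any two vertices at distance at most $2^r$, and call the resulting connected components the \emph{$r$-clusters}. For $u\neq v$ let $r_{uv}$ be the least $r$ for which $u$ and $v$ share a cluster. Then
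\begin{equation*}
	2^{r_{uv}-1}<\norm{x_u-x_v}\leq V2^{r_{uv}}.
\end{equation*}
A \emph{sector} is the part of the integration domain on which all $r_{uv}$ take prescribed values. Order the vertices with the external ones first. Put $r_v=\min_{u<v}r_{uv}$ for internal $v$, and $r_e=r_{uv}$ for $e=uv$. In a sector, each internal $x_v$ lies within $V2^{r_v}$ of a fixed earlier vertex. So the sector contributes to \eqref{eq:def} at most a constant times $4^\omega$, where
\begin{equation*}
	\omega=\tfrac d2\sum_{v\in\sV^\Int}r_v-\sum_ea_er_e.
\end{equation*}
Every integer $m$ equals $\#\set{r\geq0\colon m>r}-\#\set{r<0\colon m\leq r}$. Hence $\omega=\sum_{r\in\ZZ}\omega_r$ with
\begin{equation*}
	\omega_r=\begin{cases}
		\sum_{e\colon r_e\leq r}a_e-\frac d2\,\#\set{v\in\sV^\Int\colon r_v\leq r}&\text{for $r<0$,}\\[1ex]
		\frac d2\,\#\set{v\in\sV^\Int\colon r_v>r}-\sum_{e\colon r_e>r}a_e&\text{for $r\geq0$.}
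	\end{cases}
\end{equation*}
Here $r_e\leq r$ means that $e$ lies inside an $r$-cluster, and $r_v>r$ means that $v$ is the first vertex of its $r$-cluster. The $\omega_r$ take values in a finite set which does not depend on the sector.

There is a constant $\rho>0$ such that the external vertices lie in distinct clusters for $r<-\rho$ and in a common cluster for $r>\rho$. For $r<-\rho$ we have
\begin{equation*}
	\omega_r=\sum_{\text{$r$-clusters }S}\Big(a(S)-\tfrac d2(\abs{S}-1)\Big).
\end{equation*}
This is zero if all clusters are single vertices, and negative otherwise by \eqref{eq:uv}. For $r>\rho$, let $S_1,\ldots,S_m$ be the clusters without external vertices and let $S$ be their union. Then
\begin{equation*}
	\omega_r=\Big(\tfrac d2\abs{S}-\overline{a}(S)\Big)+\sum_{i=1}^m\Big(a(S_i)-\tfrac d2(\abs{S_i}-1)\Big).
\end{equation*}
This is zero if $m=0$, and negative otherwise by \eqref{eq:uv} and \eqref{eq:ir}.

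For $\abs{r}>\rho$ we conclude that $\omega_r\leq0$, and that $\omega_r\leq-\delta$ with a constant $\delta>0$ whenever $r$ lies strictly between $0$ and some $r_{uv}$. With $L=\max\abs{r_{uv}}$ this gives $\omega\leq C-\delta L$ for a constant $C$. At most $(2L+1)^{V^2}$ sectors have a given value of $L$, so the sum over all sectors converges.\qed

\end{document}
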